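\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A sharp threshold on contact Riemannian manifolds]{A sharp threshold for the scalar curvature and the Yamabe invariant on contact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a contact Riemannian manifold of dimension $2n+1\ge5$, let $R$ be the scalar curvature of the Tanaka-Webster-Tanno connection and $\mathfrak Q$ the squared norm of the Tanno tensor. Each of the curvatures $R-\kappa\mathfrak Q$ defines a Yamabe problem. We prove that their behaviour changes exactly at $\kappa=\frac1{2(n-1)}$. Below this value, and in particular for $R$ itself, every function is approximated by the curvatures of uniformly small deformations of any given structure. Hence on every closed contact manifold the structures of positive curvature form a nonempty weakly contractible space, and every number less than the Yamabe invariant of the Heisenberg group is a Yamabe invariant. The positive mass theorem fails in this range. From the critical value on, lower curvature bounds pass to uniform limits with bounded horizontal derivatives, and the Yamabe invariant is upper semicontinuous. Above it, Heisenberg nilmanifolds are locally rigid and a local positive mass theorem holds without integrability.
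\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Riemannian Yamabe invariant (cf. \cite{LP}) carries topological information because scalar curvature is hard to increase. A $C^0$-small deformation can lower it at will \cite{Lo1,Lo2}, while lower bounds pass to $C^0$ limits \cite{Gr,Ba}. The CR Yamabe problem was solved by Jerison and Lee \cite{JL1,JL2} and by Gamara and Yacoub \cite{Ga,GY}, and the dependence of its invariant on the CR structure is studied in \cite{Di,ST,LST}. CR positive mass theorems are known under additional hypotheses \cite{CCY,CMY,CC}, and a general one is expected in dimension at least five (cf. \cite{Ch,AHP}). Tanno \cite{Ta} extended the scalar curvature and the Yamabe functional to almost complex structures that need not be integrable, and the resulting Yamabe problem is treated in \cite{ACM,WW}. Such structures exist on every contact manifold, and Wu and Wang \cite{WW} point to this as a reason to look for applications to contact geometry. The first questions are then whether positive scalar curvature is obstructed, which values the Yamabe invariant takes, and whether the positive mass theorem survives. In this paper we answer these questions for Tanno's curvature, and we find how much the non-integrability must be penalized for the Riemannian behaviour to return.

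Let $M$ be a closed manifold of dimension $2n+1$, $n\ge2$, with a {\it contact form} $\theta$, {\it Reeb vector field} $T$ and {\it horizontal subbundle} $HM=\ker\theta$. Denote by $\mathscr J$ the space of smooth complex structures $J$ on $HM$ for which
\begin{equation}\label{eq1.1}
h(X,Y)=d\theta(JX,Y),\qquad X,Y\in HM,
\end{equation}
is symmetric and positive definite. For $J\in\mathscr J$, $(M,\theta,h,J)$ is a {\it contact Riemannian manifold}. Let $\nabla$ be its Tanaka-Webster-Tanno (TWT) connection, $R$ the scalar curvature of $\nabla$, and $Q=\nabla J$ the {\it Tanno tensor}. As in \cite{WW}, put $\mathfrak Q=\sum|Q_{\alpha\beta}^{\bar\gamma}|^2$ in a unitary frame. This is a constant multiple of the squared norm of the Nijenhuis tensor (cf. \cite{BD}), so it vanishes exactly when $J$ is integrable. We consider the curvatures
\[
R_\kappa=R-\kappa\mathfrak Q,\qquad \kappa\in\mathbb R,
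\]
which all agree on CR manifolds. Under the conformal transformation $\widehat\theta=u^{2/n}\theta$, with $J|_{HM}$ fixed, we have $\widehat{\mathfrak Q}=u^{-2/n}\mathfrak Q$. So Tanno's transformation formula \cite{Ta} gives
\begin{equation}\label{eq1.2}
b_n\Delta_\theta u+R_\kappa u=\widehat R_\kappa u^{(n+2)/n},\qquad b_n=4+\frac4n,
\end{equation}
where $\Delta_\theta$ is the nonnegative sub-Laplacian. With $p=2+2/n$, the {\it Yamabe invariant} is
\begin{equation}\label{eq1.3}
\lambda_\kappa(J)=\inf_{u\ne0}\frac{\mathscr E_J(u)}{\|u\|_{L^p}^2},\qquad
\mathscr E_J(u)=\int_M\big(b_n|du|_h^2+R_\kappa(J)u^2\big)dV_\theta .
\end{equation}
Here $|du|_h$ is the horizontal norm and $dV_\theta$ is the volume form of $\theta$. One always has $\lambda_\kappa(J)\le\lambda(\mathscr H^n)$, where $\lambda(\mathscr H^n)$ is the same infimum over compactly supported functions on the Heisenberg group.

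We say that $J_m$ {\it converges weakly} to $J$, and write $J_m\rightharpoonup J$, if $J_m\to J$ uniformly and the first horizontal derivatives of the $J_m$, taken with a fixed connection, are uniformly bounded. The contact form is kept fixed. Set
\[
\kappa_n=\frac1{2(n-1)} .
\]
The main result is the following alternative.

\begin{theorem}\label{thm1.1}
Let $(M,\theta)$ be a closed contact manifold of dimension $2n+1$, $n\ge2$. Let $J\in\mathscr J$, and let $f$ be a continuous function on $M$.

{\rm(1)} If $\kappa<\kappa_n$, there is a sequence $J_m\rightharpoonup J$ such that $R_\kappa(J_m)\to f$ uniformly.

{\rm(2)} If $\kappa\ge\kappa_n$, such a sequence exists if and only if $f\le R_\kappa(J)$. Moreover, for every sequence $J_m\rightharpoonup J$, the bounds $R_\kappa(J_m)\ge f$ imply $R_\kappa(J)\ge f$, and
\[
\limsup_{m\to\infty}\lambda_\kappa(J_m)\le\lambda_\kappa(J).
\]
\end{theorem}

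Tanno's curvature $R=R_0$ falls under (1) in every dimension. This determines the range of its Yamabe invariant, apart from the endpoint.

\begin{corollary}\label{cor1.1}
Let $(M,\theta)$ be as above, $\kappa<\kappa_n$ and $\ell<\lambda(\mathscr H^n)$.

{\rm(1)} The sets $\{R_\kappa>0\}$ and $\{\lambda_\kappa=\ell\}$ are $C^0$-dense in $\mathscr J$. In particular,
\[
\sup_{J\in\mathscr J}\lambda_\kappa(J)=\lambda(\mathscr H^n).
\]

{\rm(2)} The sets $\{R_\kappa>0\}$ and $\{\lambda_\kappa>\ell\}$ are weakly contractible in the $C^\infty$ topology.
\end{corollary}

So neither this supremum nor the homotopy groups of these sets distinguish any two contact manifolds of the same dimension.

The same constant governs the positive mass theorem. We use it in the form made familiar by Lohkamp \cite{Lo2}: the flat model has no compactly supported deformation whose curvature is nonnegative and somewhere positive. Let $(\Theta,J_0)$ be the standard structure of $\mathscr H^n$. For a lattice $\Gamma$, it descends to the {\it nilmanifold} $Y=\Gamma\backslash\mathscr H^n$, which plays the part of the flat torus.

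\begin{theorem}\label{thm1.2}
Let $n\ge2$.

{\rm(1)} Suppose $\kappa<\kappa_n$. Then every $C^\infty$ neighborhood of $J_0$ on $Y$ contains a structure with $R_\kappa>0$. On $\mathscr H^n$ there is a contact Riemannian structure $(u^{2/n}\Theta,J)$, standard outside a compact set, with $R_\kappa\ge0$ and $R_\kappa\not\equiv0$.

{\rm(2)} Suppose $\kappa>\kappa_n$. Then $\lambda_\kappa(J)\le0$ for all $J$ in a $C^\infty$ neighborhood of $J_0$ on $Y$. If equality holds, a contact diffeomorphism of class $C^6$ takes $J$ to a left invariant structure.
\end{theorem}

\begin{corollary}\label{cor1.2}
Let $\kappa>\kappa_n$ and let $B\subset\mathscr H^n$ be compact. Suppose that $(u^{2/n}\Theta,J)$ is standard outside $B$, that $J$ is sufficiently close to $J_0$ in $C^\infty$, and that $R_\kappa\ge0$. Then $R_\kappa\equiv0$, and $J$ is integrable and locally equivalent to $J_0$.
\end{corollary}

The closest earlier results are on second variations. Cheng, Malchiodi and Yang \cite{CMY} produced negative mass in dimension three by deforming the Heisenberg structure in the direction of a CR function. Afeltra, Cheng, Malchiodi and Yang \cite{ACMY} computed the second variation of the total Webster curvature at spherical structures, for integrable deformations. Case and Ho \cite{CH} studied the linearized scalar curvature without integrability, and proved a partial infinitesimal rigidity theorem at scalar-flat torsion-free CR manifolds. The Riemannian model of Theorem \ref{thm1.2} (2) is the local rigidity theorem of Fischer and Marsden \cite{FM}.

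Our proofs rest on a sharp inequality for the second variation at $J_0$ in all directions. We decompose a deformation by its frequency along $T$ and by the levels of the harmonic oscillator. Frequencies of one sign increase the total scalar curvature, while the Nijenhuis tensor decreases it. The deformations of \cite{CMY} lie on the ground level, and for $n\ge2$ they give no gain for $R$ (Remark \ref{rem3.1}). The best deformations turn out to lie on the first excited level. They cost half as much non-integrability, and they determine $\kappa_n$. Below the threshold we insert them as rapid oscillations, in the manner of the high-frequency limits of general relativity \cite{Bu}. Above it, the inequality is used as in compensated compactness \cite{Tar}, and as the input of a Moser iteration \cite{Mo}.

In Section 2 we write $R_\kappa$ in Darboux coordinates, leaving the calculation to Appendix A. The sharp inequality and its extremals are found in Section 3. The oscillating structures are constructed in Section 4. Sections 5 and 6 treat semicontinuity and local rigidity, and the results above are deduced in Section 7.

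Our rigidity statements are not global. We do not know whether $R_\kappa>0$ is obstructed on some contact manifold when $\kappa\ge\kappa_n$, whether the derivative bound in Theorem \ref{thm1.1} (2) can be dropped, or whether Theorem \ref{thm1.2} (2) holds at $\kappa=\kappa_n$.

\begin{remark}
Here $R$ is the full real trace of the Ricci tensor, which on a CR manifold is twice the trace over $T^{(1,0)}M$. The constant $2+2/n$ written in \cite{WW} in place of $b_n$ belongs to $R/2$. We use the notation of \cite{WW} but none of its theorems.
\end{remark}

\section{The scalar curvature in Darboux coordinates}

\subsection{The TWT connection}
Our convention is $2d\theta(X,X')=X\theta(X')-X'\theta(X)-\theta([X,X'])$. Extend $h$ to $TM$ by $h(T,\cdot)=\theta$. The TWT connection (cf. \cite{Ta,BD}) satisfies $\nabla\theta=0$, $\nabla T=0$ and $\nabla h=0$. Its torsion $\tau$ equals $2d\theta\otimes T$ on horizontal vectors, and $\tau(T,\cdot)$ is self-adjoint. These properties determine it. Since $J$ and $h$ determine each other by \eqref{eq1.1}, we write $R_\kappa(h)$ as well as $R_\kappa(J)$, and similarly for $\lambda_\kappa$ and $\mathscr E$.

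\begin{notation}
The indices $a,b,c,d$ run from $1$ to $2n$, and Greek indices from $1$ to $n$. Repeated indices are summed in any position. The squared norm of an array is the sum of the squared moduli of all its entries. Without a subscript, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.
\end{notation}

\subsection{The formula for $R_\kappa$}
On $\mathscr H^n=\mathbb C^n\times\mathbb R$ we take
\[
\Theta=dt-iz^\alpha d\bar z^\alpha+i\bar z^\alpha dz^\alpha,\qquad T=\frac\partial{\partial t},\qquad
\frac{X_\alpha-iX_{n+\alpha}}{\sqrt2}=\frac\partial{\partial z^\alpha}-i\bar z^\alpha\frac\partial{\partial t}.
\]
The real fields $X_a$ are left invariant and divergence free. They satisfy $[X_a,X_b]=-2\omega_{ab}T$, where $\omega_{ab}=d\Theta(X_a,X_b)$ is the standard symplectic matrix. The dilations $\delta_s(z,t)=(sz,s^2t)$ are automorphisms.

By Darboux's theorem, $\theta=\Theta$ in suitable local coordinates. In such a chart, $J\in\mathscr J$ is the same thing as a function $h=(h_{ab})$ with values in the space $\mathscr S$ of positive definite symmetric symplectic matrices. This space is contractible, and its elements have determinant $1$. For $g\in\mathscr S$, the tangent space $T_g\mathscr S$ consists of the symmetric forms which are anti-invariant under the complex structure of $g$. We write $\pi_g$ for the $g$-orthogonal projection of symmetric forms onto $T_g\mathscr S$, and
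\[
\exp_g\eta=g\exp(g^{-1}\eta)\in\mathscr S,\qquad\eta\in T_g\mathscr S.
\]

The matrix $g^{-1/2}$ is symplectic. So the fields $X^g_a=(g^{-1/2})_{ab}X_b$ are $g$-orthonormal and have the same brackets as the $X_a$. Put $Z_\alpha=(X^g_\alpha-iX^g_{n+\alpha})/\sqrt2$ and $Z_{\bar\alpha}=\overline{Z_\alpha}$. Then
\begin{equation}\label{eq2.1}
[Z_\alpha,Z_\beta]=0,\qquad[Z_\alpha,Z_{\bar\beta}]=2i\delta_{\alpha\beta}T .
\end{equation}
A function $\eta$ with values in $T_g\mathscr S$ is determined by the symmetric complex matrix $\mu_{\alpha\beta}=\eta(Z_{\bar\alpha},Z_{\bar\beta})$, which is arbitrary. We identify $\eta$ with $\mu$, and set
\begin{equation}\label{eq2.2}
\sigma=X_aX_b\eta^{ab}=2\operatorname{Re}\big(Z_\alpha Z_\beta\mu_{\alpha\beta}\big),\qquad
\nu_{\gamma\alpha\beta}=Z_{\bar\gamma}\mu_{\alpha\beta}-Z_{\bar\alpha}\mu_{\gamma\beta},
\end{equation}
with indices raised by $g$. These are the linearizations of $R$ and of the Nijenhuis tensor. The array of horizontal derivatives of $\eta$ is denoted by $X\eta$.

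\begin{proposition}\label{prop2.1}
In a Darboux chart,
\begin{equation}\label{eq2.3}
R_\kappa(h)=-X_aX_bh^{ab}+B_\kappa(h)[Xh],
\end{equation}
where $(h^{ab})=h^{-1}$ and $B_\kappa(g)$ is a quadratic form depending smoothly on $g\in\mathscr S$. If $g$ is constant and $\eta$ takes values in $T_g\mathscr S$, then
\begin{equation}\label{eq2.4}
B_\kappa(g)[X\eta]=\frac12\sum_\gamma\big(|Z_{\bar\gamma}\mu|^2-|Z_\gamma\mu|^2\big)-\Big(\frac12+\kappa\Big)|\nu|^2 .
\end{equation}
\end{proposition}

The proof is given in Appendix A. We write $B_\kappa(g)[\cdot,\cdot]$ for the associated bilinear form.

\section{The second variation on the nilmanifold}

Fix a nilmanifold $Y=\Gamma\backslash\mathscr H^n$ and $g\in\mathscr S$. All constants in this section are uniform for $g$ in compact sets.

\subsection{The spectral decomposition}
Put $K=-2iT$ and $\Delta=-g^{ab}X_aX_b$. The adjoint of $Z_\alpha$ is $Z_\alpha^*=-Z_{\bar\alpha}$, so
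\[
[Z_\alpha,Z^*_\beta]=\delta_{\alpha\beta}K,\qquad\Delta=Z_\alpha Z^*_\alpha+Z_\alpha^*Z_\alpha .
\]
The Reeb flow makes $Y$ a circle bundle over a torus. Hence the eigenvalues of $K$, which we call {\it frequencies}, form a set $k_0\mathbb Z$ with $k_0>0$. The eigenspace $E_k$ consists of sections of a line bundle over the torus, and $\Delta$ is elliptic on it.

For $k>0$, the operators $A_\alpha=k^{-1/2}Z_\alpha$ on $E_k$ satisfy $[A_\alpha,A^*_\beta]=\delta_{\alpha\beta}$. So $A_\alpha^*A_\alpha$ has the eigenvalues $j=0,1,2,\dots$, with nonzero finite-dimensional eigenspaces $E_{k,j}$. The operator $A_\alpha$ lowers the {\it level} $j$ by one, and $A^*_\alpha$ raises it by one. Put $E_{-k,j}=\overline{E_{k,j}}$. On $E_{\pm k,j}$ we have $\Delta=(n+2j)k$. Subscripts $k,j$ will denote components in this orthogonal decomposition.

Define $(D\phi)_{\alpha\beta}=Z_{\bar\alpha}Z_{\bar\beta}\phi$. Then $D^*\mu=Z_\alpha Z_\beta\mu_{\alpha\beta}$ and $\sigma=2\operatorname{Re}D^*\mu$. For $k>0$, the operator $D$ raises the level by two on $E_k$ and lowers it by two on $E_{-k}$. Since $A_\alpha A^*_\alpha=n+j$ on $E_{k,j}$, we find
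\begin{equation}\label{eq3.1}
D^*D=k^2e_j^\pm\ \text{ on }E_{\pm k,j},\qquad D^*D=\tfrac14\Delta^2\ \text{ on }E_0,
\end{equation}
where $e_j^+=(n+j)(n+j+1)$ and $e_j^-=j(j-1)$. Note that
\begin{equation}\label{eq3.2}
e_j^+-e_j^-=(n+1)(n+2j),\qquad e_j^++e_j^-=\tfrac12\big((n+2j)^2+n(n+2)\big).
\end{equation}

Integrating \eqref{eq2.4} gives
\begin{equation}\label{eq3.3}
\mathscr I_\kappa(\mu):=\int_YB_\kappa(g)[X\eta]\,dV=\frac n2\langle K\mu,\mu\rangle-\Big(\frac12+\kappa\Big)\|\nu\|^2 .
\end{equation}
The function $\sigma$ has mean zero. Let $w=-b_n^{-1}\Delta^{-1}\sigma$, also of mean zero. The quadratic form that governs the Yamabe functional is
\begin{equation}\label{eq3.4}
\mathscr F_\kappa(\mu):=\mathscr I_\kappa(\mu)-\frac1{b_n}\langle\sigma,\Delta^{-1}\sigma\rangle
=\mathscr I_\kappa(\mu)+2\langle\sigma,w\rangle+b_n\int_Y|dw|_g^2\,dV .
\end{equation}

\subsection{The sharp inequality}
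\begin{lemma}\label{lem3.1}
Let $k>0$. If the entries of $\mu$ lie in $E_{k,j}$ and $D^*\mu=0$, then
\begin{equation}\label{eq3.5}
\|\nu\|^2\ge(n-1)k\|\mu\|^2 .
\end{equation}
If $v_1,\dots,v_n\in E_{k,0}$, then $\mu_{\alpha\beta}=A^*_\alpha v_\beta+A^*_\beta v_\alpha$ satisfies $D^*\mu=0$ and gives equality.
\end{lemma}

\begin{proof}
Put $y_\beta=A_\alpha\mu_{\alpha\beta}$. By the commutation relations,
\[
\langle A^*_\gamma\mu_{\alpha\beta},A^*_\gamma\mu_{\alpha\beta}\rangle=(n+j)\|\mu\|^2,\qquad
\langle A^*_\gamma\mu_{\alpha\beta},A^*_\alpha\mu_{\gamma\beta}\rangle=\|\mu\|^2+\|y\|^2 .
\]
Therefore
\begin{equation}\label{eq3.6}
\|\nu\|^2=2k\big((n+j-1)\|\mu\|^2-\|y\|^2\big).
\end{equation}
If $j=0$, then $y=0$ and \eqref{eq3.5} follows. Let $j\ge1$. Then $y$ has level $j-1$, and $A_\beta y_\beta=0$ by hypothesis. So $\tilde y_{\alpha\beta}=A^*_\alpha y_\beta+A^*_\beta y_\alpha$ satisfies
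\[
\|\tilde y\|^2=2(n+j-1)\|y\|^2+2\|y\|^2=2(n+j)\|y\|^2,\qquad\langle\mu,\tilde y\rangle=2\|y\|^2 .
\]
The Cauchy-Schwarz inequality gives $\|y\|^2\le\frac{n+j}2\|\mu\|^2$. By \eqref{eq3.6}, $\|\nu\|^2\ge(n+j-2)k\|\mu\|^2$, which implies \eqref{eq3.5}.

For the last assertion, we have $j=1$, $y=(n+1)v$ and $\|\mu\|^2=2(n+1)\|v\|^2$. Hence $A_\beta y_\beta=0$, and \eqref{eq3.6} gives equality in \eqref{eq3.5}.
\end{proof}

\begin{remark}\label{rem3.1}
On the ground level, \eqref{eq3.6} gives $\mathscr I_0(\mu)=(1-\frac n2)k\|\mu\|^2$, which is positive only for $n=1$. On the extremals of Lemma \ref{lem3.1},
\begin{equation}\label{eq3.7}
\mathscr I_\kappa(\mu)=(n-1)(\kappa_n-\kappa)k\|\mu\|^2 .
\end{equation}
\end{remark}

Let $W^r$ denote the ordinary $L^2$ Sobolev spaces on $Y$.

\begin{proposition}\label{prop3.1}
Let $\mu$ be smooth, with mean value $\mu_0$.

{\rm(1)} If $\kappa\ge\kappa_n$, then $\mathscr F_\kappa(\mu)\le0$.

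{\rm(2)} If $\kappa>\kappa_n$, there is a real function $f$ such that
\[
\|\mu-\mu_0+iDf\|^2\le-C\mathscr F_\kappa(\mu),\qquad\|f\|_{W^r}\le C_r\|\mu\|_{W^r}\quad\text{for all }r\ge0.
\]
\end{proposition}

\begin{proof}
Solve $D^*D\phi=D^*\mu$ by \eqref{eq3.1}. The components of $\phi$ in the kernel of $D$ are free. We take $\phi$ to have mean zero, and set $\phi_{-k,j}=-\overline{\phi_{k,j}}$ for $k>0$ and $j=0,1$. For $k>0$ we have $\|\phi_{k,j}\|\le C\|\mu_{k,j+2}\|$ and, if $j\ge2$, $\|\phi_{-k,j}\|\le C\|\mu_{-k,j-2}\|$. The eigenvalues $(n+2j)|k|+k^2$ of the elliptic operator $\Delta+K^2$ change by a bounded factor when $j$ changes by two. Together with Fourier series on $E_0$, this gives $\|\phi\|_{W^r}\le C_r\|\mu\|_{W^r}$.

Write $\phi=\psi-if$ with $\psi$ and $f$ real, and
\[
\mu=\mu_0+\mu'+D\phi,\qquad D^*\mu'=0 .
\]
The three summands are orthogonal, and $K$ commutes with $D$. Moreover $\nu$ depends only on $\mu'$, by \eqref{eq2.1}, and $\sigma$ depends only on $\phi$. Hence
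\[
\mathscr F_\kappa(\mu)=\mathscr I_\kappa(\mu')+\mathscr F_\kappa(D\phi),\qquad\mu-\mu_0+iDf=\mu'+D\psi .
\]
We estimate the two terms for $\kappa\ge\kappa_n$.

{\it The term $\mathscr I_\kappa(\mu')$.} Different frequencies and levels do not interact, and each component of $\mu'$ is annihilated by $D^*$. By Lemma \ref{lem3.1}, a component of frequency $k>0$ contributes at most $-(n-1)(\kappa-\kappa_n)k$ times its squared norm. By \eqref{eq3.3}, a component of frequency $k<0$ contributes at most $-\frac n2|k|$ times its squared norm.

For $k=0$, expand $\mu'$ in the nonconstant characters of the torus. On such a character $Z_{\bar\alpha}$ acts as a number $\xi_\alpha$, and $|\xi|$ is bounded below. After a unitary change of frame, $\xi=(|\xi|,0,\dots,0)$. Then $D^*\mu'=0$ means $\mu'_{11}=0$, and so
\[
|\nu|^2=2|\xi|^2\sum_{\alpha\ge2}\sum_\beta|\mu'_{\alpha\beta}|^2\ge|\xi|^2|\mu'|^2 .
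\]
Thus $\mathscr I_\kappa(\mu')\le0$, and $\|\mu'\|^2\le-C\mathscr I_\kappa(\mu')$ if $\kappa>\kappa_n$.

{\it The term $\mathscr F_\kappa(D\phi)$.} Fix $k>0$ and $j$. Put $x=\phi_{k,j}$ and $x'=\overline{\phi_{-k,j}}$, so that $x+x'=2\psi_{k,j}$. By \eqref{eq3.1}, $\sigma_{k,j}=k^2(e_j^+x+e_j^-x')$, and $\sigma_{-k,j}$ is its conjugate. By \eqref{eq3.2},
\[
\frac2{b_n(n+2j)}=\frac n{2(e_j^+-e_j^-)} .
\]
So the components $(\pm k,j)$ together contribute
\[
\frac n2k^3\Big(e_j^+\|x\|^2-e_j^-\|x'\|^2-\frac{\|e_j^+x+e_j^-x'\|^2}{e_j^+-e_j^-}\Big)
=-2nk^3\frac{e_j^+e_j^-}{e_j^+-e_j^-}\|\psi_{k,j}\|^2 .
\]
Their contribution to $\|D\psi\|^2$ is $k^2(e_j^++e_j^-)\|\psi_{k,j}\|^2$. For $j\le1$ we have $\psi_{k,j}=0$. For $j\ge2$,
\[
\frac{e_j^+e_j^-}{(e_j^+-e_j^-)(e_j^++e_j^-)}\ge\frac{j(j-1)}{2(n+1)(n+2j)}\ge\frac1C .
\]
Finally, the part $\psi_0$ of frequency zero contributes $-(4b_n)^{-1}\langle\Delta^3\psi_0,\psi_0\rangle$, while $\|D\psi_0\|^2=\frac14\|\Delta\psi_0\|^2$. Hence $\|D\psi\|^2\le-C\mathscr F_\kappa(D\phi)$. Both assertions follow.
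\end{proof}

\subsection{Profiles and correctors}
We now let $g$ vary, with $Y$ fixed.

\begin{lemma}\label{lem3.2}
Choose the sign $-$ with $\kappa$ arbitrary, or the sign $+$ with $\kappa<\kappa_n$. There is a smooth function $\eta^\pm(g,y)\in T_g\mathscr S$ on $\mathscr S\times Y$, containing only the frequencies $k_0$ and $-k_0$ in $y$, such that for every $g$
\[
\sigma(\eta^\pm)=0,\qquad\frac1{\operatorname{vol}Y}\int_YB_\kappa(g)[X\eta^\pm]\,dV=\pm1 .
\]
\end{lemma}

\begin{proof}
Put $k=k_0$. The spectrum of $\Delta$ on $E_k$ does not depend on $g$. So the spectral projections depend smoothly on $g$, and each $E_{k,j}$ is a smooth vector bundle over $\mathscr S$. It has a nowhere vanishing section, as $\mathscr S$ is contractible.

For the sign $+$, use such a section of $E_{k,0}$ as $v_1$ in Lemma \ref{lem3.1}, with the other $v_\alpha$ equal to zero. Then $\sigma=0$, and $\mathscr I_\kappa>0$ by \eqref{eq3.7}.

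For the sign $-$, take such a section $v$ of $E_{k,2}$ and put $\mu=D(e_2^-v-e_2^+\bar v)$. Then $\nu=0$. Also $D^*\mu=k^2e_2^+e_2^-(v-\bar v)$ is imaginary, so $\sigma=0$. Finally
\[
\mathscr I_\kappa(\mu)=\frac n2k^3e_2^+e_2^-(e_2^--e_2^+)\|v\|^2<0 .
\]
In both cases it remains to multiply by a smooth positive function of $g$.
\end{proof}

\begin{lemma}\label{lem3.3}
Let $g(x)\in\mathscr S$ and the real function $F(x,y)$ depend smoothly on a parameter $x$ and on $y\in Y$. Suppose that $F(x,\cdot)$ has mean zero and that its frequencies lie in a fixed finite set. Then there is a smooth function $\eta'(x,y)\in T_{g(x)}\mathscr S$ with $\sigma(\eta'(x,\cdot))=F(x,\cdot)$, and $\eta'(x,\cdot)=0$ whenever $F(x,\cdot)=0$.
\end{lemma}

\begin{proof}
For real $\psi$, \eqref{eq3.1} and \eqref{eq3.2} give
\[
\sigma(D\psi)=\tfrac12\big(\Delta^2+n(n+2)K^2\big)\psi .
\]
This real operator is elliptic on each $E_k$, and is invertible there on functions of mean zero. Its inverse depends smoothly on $g$. Solve for $\psi$ in the finitely many frequencies that occur, and let $\eta'$ correspond to $D\psi$.
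\end{proof}

\section{Construction of the oscillating structures}

In this section $M$ need not be compact.

\begin{proposition}\label{prop4.1}
Let $J_s\in\mathscr J$ be a smooth family, with $s$ in a point or a closed ball $\Sigma$. Let $\beta_+,\beta_-\in C_c^\infty(\Sigma\times M)$ be real, with $\beta_+=0$ if $\kappa\ge\kappa_n$. Then there are smooth families $J_{s,m}\in\mathscr J$, equal to $J_s$ outside the supports of $\beta_\pm$, such that
\[
J_{s,m}\to J_s,\qquad R_\kappa(J_{s,m})\to R_\kappa(J_s)+\beta_+^2-\beta_-^2
\]
uniformly on $\Sigma\times M$. The horizontal derivatives of $J_{s,m}-J_s$ are bounded by a constant which depends on $\beta_\pm$ only through $\sup|\beta_\pm|$ and a compact set containing their supports.
\end{proposition}

\begin{proof}
We first add one term $\pm\chi^2$ to the curvature, where $\chi$ is smooth and supported in a Darboux chart. Everything below depends smoothly on $s$, which we omit.

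For a function $F(x,y)$ of $x$ in the chart and $y\in Y$, let $X_a$ act on $x$, and let $X'_a$ be the same field acting on $y$. Since dilations are automorphisms,
\begin{equation}\label{eq4.1}
X_a\big(F(x,\delta_{1/\varepsilon}x)\big)=\big(X_aF+\varepsilon^{-1}X'_aF\big)(x,\delta_{1/\varepsilon}x).
\end{equation}
Put $\eta(x,y)=\chi(x)\eta^\pm(h(x),y)$, with $\eta^\pm$ from Lemma \ref{lem3.2}. For a function $\eta'(x,y)\in T_{h(x)}\mathscr S$ to be chosen, define
\[
h_\varepsilon(x)=\exp_{h(x)}\big(\varepsilon\eta+\varepsilon^2\eta'\big)\Big|_{y=\delta_{1/\varepsilon}x}\in\mathscr S .
\]
Raising indices by $h(x)$, we have
\[
h_\varepsilon^{ab}=h^{ab}-\varepsilon\eta^{ab}+\varepsilon^2\big(\tfrac12\eta^a_{\ c}\eta^{cb}-\eta'^{\,ab}\big)+\varepsilon^3r^{ab},
\]
where $r$ is a smooth function of $(\varepsilon,x,y)$. Also
\begin{equation}\label{eq4.2}
h_\varepsilon=h+O(\varepsilon),\qquad Xh_\varepsilon=Xh+X'\eta+O(\varepsilon).
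\end{equation}
Substituting into \eqref{eq2.3} and using \eqref{eq4.1}, we get the uniform expansion
\begin{equation}\label{eq4.3}
R_\kappa(h_\varepsilon)=R_\kappa(h)+\varepsilon^{-1}X'_aX'_b\eta^{ab}+X'_aX'_b\eta'^{\,ab}+G+O(\varepsilon),
\end{equation}
where
\[
G=(X_aX'_b+X'_aX_b)\eta^{ab}-\tfrac12X'_aX'_b(\eta^a_{\ c}\eta^{cb})+2B_\kappa(h)[Xh,X'\eta]+B_\kappa(h)[X'\eta].
\]
The term of order $\varepsilon^{-1}$ vanishes identically by Lemma \ref{lem3.2}. The first three terms of $G$ are derivatives in $y$, so the mean of $G$ over $Y$ is $\pm\chi^2$. Moreover $G$ contains only the frequencies $0,\pm k_0,\pm2k_0$, and vanishes off the support of $\chi$. By Lemma \ref{lem3.3} we may choose $\eta'$, vanishing off this support, with $X'_aX'_b\eta'^{\,ab}=\pm\chi^2-G$. Then $h_\varepsilon$ extends by $h$ to all of $M$, and
\[
R_\kappa(h_\varepsilon)=R_\kappa(h)\pm\chi^2+O(\varepsilon).
\]
In \eqref{eq4.2} we have $|X'\eta|\le C_0|\chi|$, where $C_0$ depends only on $\kappa$ and on a compact subset of $\mathscr S$ containing the values of $h$.

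In general, choose finitely many functions $\rho_l$, each supported in a Darboux chart, with $\sum\rho_l^2=1$ on the given compact set. Apply the above step successively to all the functions $\chi=\rho_l\beta_\pm$. At each step choose $\varepsilon$ so small that the errors $O(\varepsilon)$ are at most $1/m$. The number of steps is fixed, and the metrics stay in a fixed $C^0$ neighborhood of $h$, so one constant $C_0$ serves for all steps. This gives $J_{s,m}$ and the bound on its derivatives.
\end{proof}

\section{The semicontinuity of the Yamabe functional}

\begin{proposition}\label{prop5.1}
Let $M$ be closed, $\kappa\ge\kappa_n$ and $J_m\rightharpoonup J$. For every real $u\in C^\infty(M)$ and every $\delta'>0$ there are smooth functions $u_m$, with horizontal derivatives bounded in $L^2$, such that $u_m\to u$ in $L^p$ and
\[
\limsup_{m\to\infty}\mathscr E_{J_m}(u_m)\le\mathscr E_J(u)+\delta' .
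\]
\end{proposition}

\begin{proof}
Fix a finite atlas of Darboux charts, each relatively compact in a larger one. For small $\delta>0$, cover $M$ by finitely many open sets $U_l$ with the following properties. Each $U_l$ lies in one of these charts and projects injectively to $Y$, and $|h-g_l|\le\delta$ on $U_l$ for a constant $g_l\in\mathscr S$. Choose $\rho_l\in C_c^\infty(U_l)$ with $\sum\rho_l^2=1$, and put $\psi_l=\rho_lu$. Below, $C$ and $O(\delta)$ involve constants independent of $\delta$, $l$ and $m$, while $o(1)$ refers to $m\to\infty$ with $\delta$ fixed.

On $U_l$, formula \eqref{eq2.3} gives
\begin{equation}\label{eq5.1}
R_\kappa(h_m)-R_\kappa(h)=X_aV_m^a+B_\kappa(h)[X(h_m-h)]+G_m,
\end{equation}
where $V^a_m=-X_b(h_m^{ab}-h^{ab})$ and
\[
G_m=2B_\kappa(h)[Xh,X(h_m-h)]+\big(B_\kappa(h_m)-B_\kappa(h)\big)[Xh_m].
\]
Both $V_m$ and $G_m$ are uniformly bounded and tend weakly to zero.

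Put $\eta_{ml}=\pi_{g_l}(h_m-h)$. The bounded derivatives $X_ah_m$ and $X_ah$ are tangent to $\mathscr S$ at points within $2\delta$ of $g_l$, when $m$ is large. Hence
\begin{equation}\label{eq5.2}
X(h_m-h)=X\eta_{ml}+O(\delta),\qquad V_m^a=X_b\eta_{ml}^{ab}+O(\delta),
\end{equation}
with indices raised by $g_l$. Regard $\zeta_{ml}=\psi_l\eta_{ml}$ as a function on $Y$ with values in $T_{g_l}\mathscr S$. It tends uniformly to zero, and $X\zeta_{ml}=\psi_lX\eta_{ml}+o(1)$ uniformly. With respect to $g_l$, define
\[
\sigma_{ml}=\sigma(\zeta_{ml}),\qquad w_{ml}=-b_n^{-1}\Delta^{-1}\sigma_{ml}.
\]
The function $\sigma_{ml}$ is the horizontal divergence of a bounded field which tends weakly to zero. So
\begin{equation}\label{eq5.3}
\|Xw_{ml}\|\le C\|\psi_l\|+o(1),
\end{equation}
and $w_{ml}\to0$ in $L^2$, because $\Delta$ has compact resolvent. The standard Moser iteration, with the Sobolev inequality of \cite{FS}, bounds $w_{ml}$ in $L^\infty$ uniformly in $m$. Hence $w_{ml}\to0$ in $L^p$. We set
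\[
w_m=\sum_l\rho_lw_{ml},\qquad u_m=u+w_m .
\]

Since $dw_m$ tends weakly to zero and $\sum\rho_l^2=1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq5.4}
\int_M|du_m|^2_{h_m}\le\int_M|du|^2_h+(1+C\delta)\sum_l\int_Y|dw_{ml}|^2_{g_l}+o(1).
\end{equation}
Next, $\int R_\kappa(h)u_m^2\to\int R_\kappa(h)u^2$. We integrate \eqref{eq5.1} against
\[
u_m^2=\sum_l\big(\psi_l^2+2\psi_lw_{ml}+\rho_l^2w_m^2\big),
\]
moving $X_a$ off $V_m^a$ by parts. The last summand contributes $o(1)$, since $w_m\to0$ in $L^2$ with bounded horizontal derivatives in $L^2$. For the other two, \eqref{eq5.2} gives
\begin{align*}
\int_M\big(R_\kappa(h_m)-R_\kappa(h)\big)\psi_l^2&=\mathscr I_\kappa(\zeta_{ml})+O(\delta)\|\psi_l\|^2+o(1),\\
\int_M\big(R_\kappa(h_m)-R_\kappa(h)\big)\psi_lw_{ml}&=-\int_M\psi_lV_m^aX_aw_{ml}+o(1)\\
&=\langle\sigma_{ml},w_{ml}\rangle+O(\delta)\|\psi_l\|\|Xw_{ml}\|+o(1).
\end{align*}
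Add these to \eqref{eq5.4} with the appropriate coefficients. By \eqref{eq3.4}, \eqref{eq5.3} and $\sum\|\psi_l\|^2=\|u\|^2$,
\[
\mathscr E_{J_m}(u_m)\le\mathscr E_J(u)+\sum_l\mathscr F_\kappa(\zeta_{ml})+C\delta\|u\|^2+o(1).
\]
The sum is nonpositive by Proposition \ref{prop3.1} (1). Choosing $\delta$ small finishes the proof.
\end{proof}

\section{The local rigidity of the nilmanifold}

In this section $\kappa>\kappa_n$, and $g$ ranges over a compact neighborhood of the identity in $\mathscr S$. We write $\|\cdot\|_r$ for the $C^r$ norm on $Y$. Put $d=n+1$, so that $W^{r+d}\subset C^r$.

A contact diffeomorphism $\Phi$ isotopic to the identity acts on $\mathscr J$ by pulling back $J$. We denote by $\Phi^*h$ the metric associated with $\Theta$ and $\Phi^*J$. By \eqref{eq1.2}, $\lambda_\kappa(\Phi^*h)=\lambda_\kappa(h)$. The contact vector field with real Hamiltonian $f$ is
\[
V_f=fT-\tfrac i2(Z_{\bar\alpha}f)Z_\alpha+\tfrac i2(Z_\alpha f)Z_{\bar\alpha},
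\]
as one checks from \eqref{eq2.1}. Let $L_fg\in T_g\mathscr S$ be the derivative of the constant metric $g$ under its flow. Its components are
\begin{equation}\label{eq6.1}
-g([V_f,Z_{\bar\alpha}],Z_{\bar\beta})-g(Z_{\bar\alpha},[V_f,Z_{\bar\beta}])=-i(Df)_{\alpha\beta}.
\end{equation}

\begin{lemma}\label{lem6.1}
Suppose that $\delta=\|h-g\|_1$ is small and $\lambda_\kappa(h)\ge0$. Then
\[
\eta:=\pi_g(h-g)=\eta_0+L_fg+\eta^\perp,
\]
where $\eta_0$ is the mean value of $\eta$, $\|\eta^\perp\|\le C\delta^{3/2}$ and $\|f\|_r\le C_r\|h-g\|_{r+d}$.
\end{lemma}

\begin{proof}
Since $h$ takes values in $\mathscr S$, we have $Xh=X\eta+O(\delta^2)$ and $-X_bh^{ab}=X_b\eta^{ab}+O(\delta^2)$. The function $w=-b_n^{-1}\Delta^{-1}\sigma(\eta)$ satisfies $\|w\|+\|Xw\|\le C\delta$. Insert $1+w$ in \eqref{eq1.3}, use \eqref{eq2.3}, and integrate the first term of \eqref{eq2.3} by parts once. By \eqref{eq3.4},
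\[
0\le\mathscr E_h(1+w)=\mathscr F_\kappa(\eta)+O(\delta^3).
\]
Now apply Proposition \ref{prop3.1} (2) and \eqref{eq6.1}.
\end{proof}

So $h$ is, to first order, a constant metric moved by a contact flow. We remove this flow repeatedly. Fix $N=200(d+8)$.

\begin{lemma}\label{lem6.2}
Let $\varepsilon$ be sufficiently small. Suppose that $\lambda_\kappa(h)\ge0$ and
\begin{equation}\label{eq6.2}
\|h-g\|_0\le\varepsilon,\qquad\|h-g\|_N\le\varepsilon^{-1}.
\end{equation}
Then there are a smooth contact diffeomorphism $\Phi$ and $g'\in\mathscr S$, with $\|\Phi-\mathrm{id}\|_7\le C\varepsilon^{0.99}$ and $|g'-g|\le C\varepsilon$, such that $\Phi^*h$ and $g'$ satisfy \eqref{eq6.2} with $\varepsilon^{5/4}$ in place of $\varepsilon$.
\end{lemma}

\begin{proof}
By interpolation, $\|h-g\|_{d+8}\le C\varepsilon^{0.99}$. Lemma \ref{lem6.1} then gives
\begin{gather*}
\|f\|_8\le C\varepsilon^{0.99},\qquad\|f\|_{N-d}\le C\varepsilon^{-1},\\
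\|\eta^\perp\|\le C\varepsilon^{1.48},\qquad\|\eta^\perp\|_{N-d-2}\le C\varepsilon^{-1}.
\end{gather*}
As $d/(N-d-2)<1/100$, another interpolation yields $\|\eta^\perp\|_0\le C\|\eta^\perp\|_{W^d}\le C\varepsilon^{1.4}$.

Let $f'$ be obtained from $f$ by the usual smoothing operator at frequency $\vartheta=\varepsilon^{-1/(8d+16)}$. Then $\|f'\|_8\le C\varepsilon^{0.99}$ and
\[
\|f'\|_{N+2}\le C\vartheta^{d+2}\varepsilon^{-1}=C\varepsilon^{-9/8},\qquad
\|f-f'\|_2\le C\vartheta^{-(N-d-2)}\varepsilon^{-1}\le C\varepsilon^2 .
\]
Let $\Phi$ be the time-one map of $-V_{f'}$, and put $g'=\exp_g\eta_0$. Integrating the Lie derivative along the flow gives
\[
\|\Phi^*h-h+L_{f'}g\|_0\le C\big(\|f'\|_2\|h-g\|_1+\|f'\|_3^2\big)\le C\varepsilon^{1.98}.
\]
Also $h=g+\eta+O(\varepsilon^2)$ and $g'=g+\eta_0+O(\varepsilon^2)$ uniformly. Hence
\[
\|\Phi^*h-g'\|_0\le\|\eta^\perp\|_0+\|L_{f-f'}g\|_0+C\varepsilon^{1.98}\le C\varepsilon^{1.4}.
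\]
The tame estimates for flows and compositions (cf. \cite{Ha}), which apply because $\|h-g\|_1$ and $\|f'\|_8$ are bounded, give
\[
\|\Phi^*h-g'\|_N\le C\big(1+\|h-g\|_N+\|f'\|_{N+2}\big)\le C\varepsilon^{-9/8}.
\]
For small $\varepsilon$ these two bounds are at most $\varepsilon^{5/4}$ and $\varepsilon^{-5/4}$.
\end{proof}

\section{The proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm1.1}}
(1) Choose smooth functions $f_m\to f$ uniformly, and a constant $\Lambda>\sup_m\sup|f_m-R_\kappa(J)|$. Apply Proposition \ref{prop4.1} with
\[
\beta_+=\big(\Lambda+f_m-R_\kappa(J)\big)^{1/2},\qquad\beta_-=\Lambda^{1/2}.
\]
We obtain $J_m$ within $1/m$ of $J$, with $|R_\kappa(J_m)-f_m|\le1/m$. The bound on the horizontal derivatives does not depend on $m$, so $J_m\rightharpoonup J$.

(2) If $f\le R_\kappa(J)$, choose the $f_m$ with $f_m<R_\kappa(J)$. Argue in the same way with $\beta_+=0$ and $\beta_-=(R_\kappa(J)-f_m)^{1/2}$.

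Now let $J_m\rightharpoonup J$ be arbitrary, and let $u_m$ be given by Proposition \ref{prop5.1} for $u\ne0$. Then
\[
\limsup\lambda_\kappa(J_m)\le\limsup\frac{\mathscr E_{J_m}(u_m)}{\|u_m\|^2_{L^p}}\le\frac{\mathscr E_J(u)+\delta'}{\|u\|^2_{L^p}} .
\]
As $u$ and $\delta'$ are arbitrary, $\lambda_\kappa$ is upper semicontinuous. If $R_\kappa(J_m)\ge f$, weak lower semicontinuity of the Dirichlet integral gives
\[
\int_M\big(b_n|du|_h^2+fu^2\big)\le\liminf\mathscr E_{J_m}(u_m)\le\mathscr E_J(u)+\delta' .
\]
So $\int(R_\kappa(J)-f)u^2\ge0$ for all $u$, that is, $R_\kappa(J)\ge f$. If $R_\kappa(J_m)\to f$ uniformly, apply this to $f$ minus a small constant to get $f\le R_\kappa(J)$. \qed

\subsection{Proof of Corollary \ref{cor1.1}}
For a continuous function $q$, let $\lambda(J,q)$ be the infimum \eqref{eq1.3} with $q$ in place of $R_\kappa(J)$.

\begin{lemma}\label{lem7.1}
The number $\lambda(J,q)$ is nondecreasing in $q$, continuous in $(J,q)$ for uniform convergence, and at most $\lambda(\mathscr H^n)$. For constants $\Lambda$, $\lambda(J,q+\Lambda)$ tends to $\lambda(\mathscr H^n)$ as $\Lambda\to+\infty$, and to $-\infty$ as $\Lambda\to-\infty$.
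\end{lemma}

\begin{proof}
Monotonicity is clear. Continuity holds because almost minimizers with $\|u\|_{L^p}=1$ have bounded Dirichlet integral, locally uniformly in $(J,q)$. The upper bound follows by dilating a compactly supported function into a point of a Darboux chart. The limit as $\Lambda\to-\infty$ follows by taking $u=1$.

Take $\rho_l$ as in Section 5. All metrics $g_l\in\mathscr S$ have the same Sobolev constant on $\mathscr H^n$, since they differ by automorphisms preserving $\Theta$. So
\[
\lambda(\mathscr H^n)\|u\|^2_{L^p}\le\lambda(\mathscr H^n)\sum_l\|\rho_lu\|^2_{L^p}\le(1+C\delta)\,b_n\int_M|du|^2_h+C_\delta\|u\|^2 .
\]
As $\delta$ is arbitrary, this gives the limit as $\Lambda\to+\infty$.
\end{proof}

(1) The density of $\{R_\kappa>0\}$ is Theorem \ref{thm1.1} (1) with $f=1$. Given $J$, choose $\Lambda>0$ with
\[
\lambda(J,R_\kappa(J)-\Lambda)<\ell<\lambda(J,R_\kappa(J)+\Lambda).
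\]
Apply Proposition \ref{prop4.1} to the constant family $J_s=J$, $s\in[0,1]$, with $\beta_+=s\Lambda^{1/2}$ and $\beta_-=(1-s)\Lambda^{1/2}$. For large $m$, Lemma \ref{lem7.1} gives $\lambda_\kappa(J_{0,m})<\ell<\lambda_\kappa(J_{1,m})$. By continuity, $\lambda_\kappa(J_{s,m})=\ell$ for some $s$, and $J_{s,m}$ is uniformly close to $J$.

(2) Let $\mathscr P$ be one of the two sets. It is open, and nonempty by (1). A map from a sphere to $\mathscr P$ is homotopic in $\mathscr P$ to a smooth family. This family extends to a smooth family $J_s\in\mathscr J$ on the ball $\Sigma$, by contracting along the geodesics of $\mathscr S$ at each point of $M$. We have $J_s\in\mathscr P$ for $s$ in a collar of $\partial\Sigma$. Choose a smooth function $\beta(s)$ which vanishes near $\partial\Sigma$ and equals $1$ outside this collar, and put $q_s=R_\kappa(J_s)+\Lambda\beta(s)^2$.

If $\Lambda$ is large, then for all $s\in\Sigma$ we have $q_s>0$ in the first case and $\lambda(J_s,q_s)>\ell$ in the second. In the second case we use Lemma \ref{lem7.1} and the compactness of $\Sigma$. Proposition \ref{prop4.1}, with $\beta_+=\Lambda^{1/2}\beta$ and $\beta_-=0$, now gives a family on $\Sigma$ which lies in $\mathscr P$ and has the given boundary values. \qed

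\subsection{Proof of Theorem \ref{thm1.2}}
(1) Let $g$ be the metric of $J_0$ and $\eta=\eta^+(g,\cdot)$. The function
\[
G=B_\kappa(g)[X\eta]-\tfrac12X_aX_b(\eta^a_{\ c}\eta^{cb})
\]
has mean $1$ on $Y$. By Lemma \ref{lem3.3}, choose $\eta'$ with $\sigma(\eta')=1-G$. Then \eqref{eq2.3} gives
\[
R_\kappa\big(\exp_g(s\eta+s^2\eta')\big)=s^2+O(s^3),
\]
which is positive for small $s\ne0$.

On $\mathscr H^n$, let $\varrho=(|z|^4+t^2)^{1/4}$. Then $\Delta\varrho^{-2n}=0$ away from the origin (cf. \cite{FS}). For $\delta>0$, the function $v=\varrho^{-2n}+\delta|z|^2$ therefore has $\Delta v=-2n\delta$. Take $\delta$ so small that $v<3^{-2n}$ on $\{4\le\varrho\le5\}$. Note that $v>3^{-2n}$ on $\{1\le\varrho\le2\}$.

Choose a smooth concave function $F$ which equals $1$ on $(-\infty,3^{-2n}]$, has $F'<0$ elsewhere, and is positive on the values of $v$ on $\{1\le\varrho\le5\}$. Let $u$ be a smooth positive function equal to $F(v)$ on this set and to $1$ on $\{\varrho\ge5\}$. On $\{1\le\varrho\le5\}$,
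\[
\Delta u=-2n\delta F'(v)-F''(v)|dv|_g^2 .
\]
By \eqref{eq1.2}, the curvature of $(u^{2/n}\Theta,J_0)$ is nonnegative on $\{\varrho\ge1\}$ and positive on $\{1\le\varrho\le2\}$. Apply Proposition \ref{prop4.1} to the contact form $u^{2/n}\Theta$, with $\beta_-=0$ and with $\beta_+$ supported in $\{\varrho<2\}$ and large on $\{\varrho\le1\}$. For large $m$ the resulting structure has $R_\kappa>0$ on $\{\varrho\le2\}$, and it is unchanged elsewhere.

(2) Let $g_0$ be the metric of $J_0$. Suppose that $\|h-g_0\|_N\le\varepsilon_0$, with $\varepsilon_0$ small, and that $\lambda_\kappa(h)\ge0$. Put $h_0=h$ and $\varepsilon_{m+1}=\varepsilon_m^{5/4}$. Repeated use of Lemma \ref{lem6.2} gives $\Phi_m$, $g_m$ and $h_{m+1}=\Phi_m^*h_m$, such that $h_m$ and $g_m$ satisfy \eqref{eq6.2} with $\varepsilon_m$. The $g_m$ stay near $g_0$ and converge to some $g_\infty$. By interpolation, $h_m\to g_\infty$ in $C^2$.

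Since $\sum\|\Phi_m-\mathrm{id}\|_7$ is small, the compositions $\Phi_0\circ\cdots\circ\Phi_m$ are bounded in $C^7$. They converge in $C^6$ to a contact diffeomorphism $\Psi$ close to the identity, and $\Psi^*h=g_\infty$. Finally, by Lemma \ref{lem7.1},
\[
\lambda_\kappa(h)=\lim\lambda_\kappa(h_m)=\lambda_\kappa(g_\infty)=0,
\]
because $R_\kappa(g_\infty)=0$. \qed

\subsection{Proof of Corollary \ref{cor1.2}}
After dilating $\Gamma$, a neighborhood of $B$ projects injectively to $Y$. Transplant the structure to $Y$, extending it by the standard one. Then $R_\kappa\ge0$ gives $\lambda_\kappa\ge0$, and the inequality is strict unless $R_\kappa\equiv0$. By Theorem \ref{thm1.2} (2), $R_\kappa\equiv0$ and $J$ is equivalent to a left invariant structure. Every such structure is the image of $J_0$ under an automorphism of $\mathscr H^n$. \qed

\appendix
\section{The calculation of the scalar curvature}

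{\it Proof of Proposition \ref{prop2.1}.} Write $\nabla_{X_a}X_b=\Gamma_{ab}^cX_c$ and $\nabla_TX_b=\Gamma_{0b}^cX_c$. Both $[X_a,X_b]$ and $\tau(X_a,X_b)$ are multiples of $T$, so $\Gamma^c_{ab}=\Gamma^c_{ba}$. Also $\nabla_TX_b=\tau(T,X_b)$, and $\tau(T,\cdot)$ is self-adjoint. Hence $\nabla h=0$ gives
\[
\Gamma^c_{ab}=\tfrac12h^{cd}(X_ah_{bd}+X_bh_{ad}-X_dh_{ab}),\qquad\Gamma^c_{0b}=\tfrac12h^{cd}\,Th_{bd}.
\]
Since $T$ is parallel, only horizontal components enter the scalar curvature:
\[
R=h^{bc}\big(X_a\Gamma^a_{bc}-X_b\Gamma^a_{ac}+\Gamma^a_{ad}\Gamma^d_{bc}-\Gamma^a_{bd}\Gamma^d_{ac}+2\omega_{ab}\Gamma^a_{0c}\big).
\]
The last term equals $-\omega_{ab}Th^{ab}=0$. As $\det h=1$, we have $\Gamma^a_{ac}=0$ and $h^{bc}\Gamma^a_{bc}=-X_bh^{ab}$. From $\nabla h=0$ we also get $\Gamma^a_{bc}X_ah^{bc}=-2h^{bc}\Gamma^a_{bd}\Gamma^d_{ac}$. Therefore
\begin{equation}\label{eqA.1}
R=-X_aX_bh^{ab}-\tfrac12\Gamma^a_{bc}X_ah^{bc}.
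\end{equation}

The rest is algebra at a point where $h=g$. Let $P(U,V,W)=(Uh)(V,W)$ for left invariant horizontal fields $U,V,W$. In the orthonormal frame $X^g_a$, the last term of \eqref{eqA.1} is
\[
\tfrac12P_{abc}P_{bac}-\tfrac14P_{abc}P_{abc}.
\]
Each $P(U,\cdot,\cdot)$ lies in the complexification of $T_g\mathscr S$, so it vanishes on two vectors of opposite types. Replace $P$ by $X\eta$, and pass to the frame $Z_\alpha,Z_{\bar\alpha}$. Then
\begin{align*}
P_{abc}P_{abc}&=2\sum_\gamma\big(|Z_\gamma\mu|^2+|Z_{\bar\gamma}\mu|^2\big),\\
P_{abc}P_{bac}&=2\,Z_{\bar\gamma}\mu_{\alpha\beta}\,\overline{Z_{\bar\alpha}\mu_{\gamma\beta}}=2\sum_\gamma|Z_{\bar\gamma}\mu|^2-|\nu|^2 .
\end{align*}
This proves \eqref{eq2.3} and \eqref{eq2.4} for $\kappa=0$.

Finally, $h(V,(\nabla_UJ)W)=(\nabla_Ud\theta)(V,W)$, and $d\theta$ has constant coefficients in our frame. If $V$ and $W$ are of type $(0,1)$ at the point, this equals
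\[
-h(\nabla_UV,JW)+h(\nabla_UW,JV)=i\big(P(V,U,W)-P(W,U,V)\big).
\]
For $(U,V,W)=(Z_{\bar\beta},Z_{\bar\gamma},Z_{\bar\alpha})$, the left side is the conjugate of $Q^{\bar\gamma}_{\alpha\beta}$. The right side is $i\nu_{\gamma\alpha\beta}$ when $P=X\eta$. So $\mathfrak Q$ is a quadratic form in $Xh$, depending smoothly on $h$, whose value on $X\eta$ is $|\nu|^2$. The formulae for general $\kappa$ follow. \qed

\end{document}
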